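\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[title]{appendix}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ro}{\mathbb R^d\setminus\{0\}}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

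\begin{document}

\title{\bf\Large Homogenization of Non-symmetric Jump Processes\\ by Corrected Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
We give a short proof of the theorem of Huang, Duan and Song that a non-symmetric pure jump process with oscillating jump coefficient and singular drift converges to a L\'evy process. A plane wave, multiplied by one periodic corrector, is an approximate eigenfunction of the generator. This yields tightness and the limit law together, for every stability index. The cell problem is solved directly by the maximum principle. No heat kernel, ergodic theorem or semimartingale limit theorem is used. Two passages to the limit in the original argument require conditions that are not stated there. We state them and show by examples that they cannot be omitted. Under the printed hypotheses alone, we give a necessary and sufficient condition for the conclusion.
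\end{abstract}

\section{Introduction}

A pure jump Feller process is described by a drift and a jump kernel that depend on the current position. When this dependence is periodic with a small period $\e$, one expects the process to be close to a L\'evy process. The task of homogenization is to justify this and to compute the limiting triplet.

Huang, Duan and Song \cite{HDS} considered the processes $X^\e$ generated by
\begin{equation}\label{Ae}
\begin{split}
\A^\e f(x)={}&\int_{\Ro}\big[f(x+z)-f(x)-z\cdot\nabla f(x)\ind_{[1,2)}(\alpha)\ind_B(z)\big]\kappa(x/\e,z,z/\e)J(z)\,dz\\
&+\big(\e^{1-\alpha}b(x/\e)+c(x/\e)\big)\cdot\nabla f(x).
\end{split}
\end{equation}
Here $B$ is the open unit ball and $J$ is an $\alpha$-stable L\'evy density, $0<\alpha<2$. The drift is present only for $\alpha>1$, so \emph{we put $b=c=0$ when $\alpha\le1$}. Their main result \cite[Theorem 3.2]{HDS} says that $X^\e$ converges in law to the L\'evy process with generator
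\[
\bar\A f(x)=\int_{\Ro}\big[f(x+z)-f(x)-z\cdot\nabla f(x)\ind_{[1,2)}(\alpha)\ind_B(z)\big]\bar\kappa(z)J(z)\,dz+\bar c\cdot\nabla f(x),
\]
for explicit $\bar\kappa$ and $\bar c$. The proof there passes through heat kernel estimates, a core for the generators, uniform exponential ergodicity, the Trotter--Kato theorem, an SDE representation and a limit theorem for semimartingales.

Our proof needs none of these. For each frequency $\xi$, one cell problem produces a small periodic function $w$ and a number $\psi_\e(\xi)$ such that
\[
F(x)=e^{i\xi\cdot x}\big(1+w(x/\e)\big)\qquad\text{satisfies}\qquad \|\A^\e F-\psi_\e(\xi)F\|_\infty\to0 .
\]
By optional stopping, convergence of the processes is then \emph{equivalent} to convergence of the numbers $\psi_\e(\xi)$, and their limit takes a few lines to compute. The invariant measure and the solution of the cell problem both come from one inequality, Lemma \ref{max}. Beyond elementary analysis and martingale theory, we use four textbook facts, each stated where it is needed: the dyadic description of H\"older spaces, the method of continuity, the weak convergence of periodic functions to their mean, and Aldous's criterion.

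The statement itself needs some care. The proof in \cite{HDS} averages a function of $(z,z/\e)$ that is only assumed measurable, and it integrates the pointwise limit \eqref{ez1} below without a dominating function. Either step can fail, and \emph{read literally, the theorem is false} (Examples \ref{ex-null} and \ref{ex-drift}). Theorem \ref{main}(i) is the theorem of \cite{HDS}, with the same limit, after a condition for each of these two steps has been made explicit. Theorem \ref{main}(ii) assumes only the printed hypotheses and determines exactly when the conclusion holds, so no valid case is lost.

Periodic homogenization of jump processes goes back to \cite{HIT77}; see \cite{Fra07} for SDEs with stable noise and \cite{KPZ19} for an analytic treatment. After \cite{HDS}, the closest work is \cite{CCKW21}, which also uses correctors and martingale problems. It treats rescalings of one fixed process, and takes exponential ergodicity and a gradient bound for the cell problem as hypotheses. The recent paper \cite{San26} on regime-switching processes relies on ergodicity and semimartingale characteristics. Our test function combines the perturbed test functions of \cite{PSV77} with Bloch waves, for which see \cite{BLP78} and, for symmetric L\'evy-type operators, \cite{PSSZ}. It is also a first-order form of Nagaev's spectral method \cite{Nag57}. Lemma \ref{max} is a frequency localized maximum principle of the kind introduced in \cite{WZ11}, and H\"older estimates are derived from such a principle in \cite{LZ22}. Our proof of that lemma places a low-frequency bump under the jump kernel, much as \cite{Li13} does for the heat kernel.

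Section \ref{prelim} contains the assumptions and the solution of the cell problem. The theorem is proved in Section \ref{result}, and Section \ref{examples} discusses its hypotheses through examples. One H\"older estimate is proved in the Appendix.

\section{Assumptions and preliminary results}\label{prelim}

Periodic means of period $1$, and periodic functions are regarded as functions on $\T^d=\R^d/\Z^d$. For non-integer $r>0$, the norm of the H\"older space $\cC^r=\cC^r(\T^d)$ is written $\|\cdot\|_r$. We write $\pi(f)$ for $\int f\,d\pi$, and unmarked integrals in $z$ are over $\Ro$. Throughout, $\e\in(0,1]$, and constants $C$ do not depend on $\e$.

\subsection{Assumptions}

The following hypotheses, together with Assumption \ref{A4} below, are those of \cite{HDS}. All functions are Borel.

\begin{assumption}\label{A1}
The vector fields $b,c$ belong to $\cC^\beta$, where $\beta\in(0,1)$.
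\end{assumption}

\begin{assumption}\label{A2}
We have $\kappa(x,z,u)=\kappa^*(x,z,u,u)$, with $\kappa^*$ periodic in its first and third variables. For positive constants $\kappa_1,\kappa_2,\kappa_3$,
\begin{equation}\label{bounds}
\kappa_1\le\kappa(x,z,u)\le\kappa_2,\qquad |\kappa(x,z,u)-\kappa(x',z,u)|\le\kappa_3|x-x'|^\beta .
\end{equation}
There are a function $\kappa_0(x,z,u)$, periodic in $x,u$ and obeying \eqref{bounds}, and a function $\tilde\kappa(x,z)$, such that for all $x$ and all $z\neq0$, as $\e\to0$,
\begin{gather}
\kappa(x,z,z/\e)-\kappa_0(x,z,z/\e)\to0,\label{k0}\\
D_\e(z):=\sup_y|\kappa(y,\e z,z)-\tilde\kappa(y,z)|\to0.\label{ez}
\end{gather}
If $\alpha>1$ and $b\ne0$, then also $\alpha+\beta\ne2$ and
\begin{equation}\label{ez1}
\e^{1-\alpha}D_\e(z)\to0\quad\text{for all }z\ne0.
\end{equation}
\end{assumption}

\begin{assumption}\label{A3}
The function $J$ is positively homogeneous of degree $-d-\alpha$, and $0<j_1\le J\le j_2<\infty$ on $S=\partial B$. If $\alpha=1$, then
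\begin{equation}\label{cancel}
\int_S\theta\,\kappa(x,r_1\theta,r_2\theta)J(\theta)\,d\theta=0\quad\text{for all }x\text{ and all }r_1,r_2>0.
\end{equation}
\end{assumption}

\begin{remark}
(i). We may suppose that $\alpha+\beta$ is not an integer. This is assumed when $b\neq0$, and otherwise we decrease $\beta$.

(ii). By \eqref{ez}, the function $\tilde\kappa$ inherits periodicity in $x$, the bounds \eqref{bounds} and the cancellation \eqref{cancel}.
\end{remark}

\subsection{Processes and rescaled operators}

Let $X^\e$ be any c\`adl\`ag solution of the martingale problem for $(\A^\e,\cC_c^\infty(\R^d))$ with $X^\e_0=0$, and let $(\F_t)$ be its right-continuous filtration. The Feller process of \cite{HDS} is such a solution. Existence of solutions is a general fact for bounded continuous coefficients \cite{Str75}, and uniqueness will not be used. By cutting off and mollifying, $f(X^\e_t)-\int_0^t\A^\e f(X^\e_r)\,dr$ is a martingale for every $f\in\cC_b^{\alpha+\beta}(\R^d)$.

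Put
\[
\delta_zf(x)=f(x+z)-f(x)-z\cdot\nabla f(x)\big(\ind_{\{1\}}(\alpha)\ind_B(z)+\ind_{(1,2)}(\alpha)\big).
\]
Let $c_\e(x)=c(x)+\int_{B^c}z\,\kappa(x,z,z/\e)J(z)\,dz$ if $\alpha>1$, and $c_\e=0$ otherwise. On $\T^d$ define
\begin{align*}
\tilde\A^\e f(x)&=\int\delta_zf(x)\,\kappa(x,\e z,z)J(z)\,dz+\big(b(x)+\e^{\alpha-1}c_\e(x)\big)\cdot\nabla f(x),\\
\tilde\A f(x)&=\int\delta_zf(x)\,\tilde\kappa(x,z)J(z)\,dz+b(x)\cdot\nabla f(x).
\end{align*}
Replacing $z$ by $\e z$ in \eqref{Ae}, and using \eqref{cancel} if $\alpha=1$, we get
\begin{equation}\label{scaling}
\A^\e[f(\cdot/\e)](x)=\e^{-\alpha}(\tilde\A^\e f)(x/\e).
\end{equation}

The operators $\tilde\A^\e$ and $\tilde\A$ all lie in the convex class $\mathscr L$ of operators
\[
\cL f(x)=\int\delta_zf(x)\,k(x,z)J(z)\,dz+a(x)\cdot\nabla f(x),
\]
where $k$ is periodic in $x$ and obeys \eqref{bounds}, and \eqref{cancel} if $\alpha=1$, and where $\|a\|_\beta\le\|b\|_\beta+\sup_\e\|c_\e\|_\beta<\infty$. In particular $a=0$ when $\alpha\le1$. All constants below are uniform over $\mathscr L$.

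Fix $s$ with $\alpha<s<(\alpha+\beta)\wedge(\lfloor\alpha\rfloor+1)$. Let $\omega(z)=|z|^s\wedge1$ if $\alpha\le1$, and $\omega(z)=|z|^s\wedge|z|$ if $\alpha>1$. Then $\int\omega J\,dz<\infty$, and Taylor's formula gives
\begin{equation}\label{taylor}
|\delta_zf(x)|\le C\|f\|_s\,\omega(z),\qquad \|\cL f\|_\infty\le C\|f\|_s .
\end{equation}

\subsection{Nonlocal Poisson equation}

Fix a real even Schwartz function $\chi$ whose Fourier transform $\int e^{-i\xi\cdot x}\chi(x)\,dx$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\chi_j=2^{jd}\chi(2^j\cdot)$ for $j\in\Z$. For periodic $f$, the function $\chi_j*f$ is a trigonometric polynomial, and $\chi_0*f$ is the mean $\int_{\T^d}f\,dx$.

\begin{lemma}\label{max}
Let $\cL\in\mathscr L$. If $f\in\cC^s$ is real and $\chi_j*f=0$, then $2^{j\alpha}\|f\|_\infty\le C\|\cL f\|_\infty$.
\end{lemma}

\begin{proof}
After a change of sign, $f(x)=\|f\|_\infty$ for some $x$. The gradient terms of $\cL f$ vanish at $x$. Since $2^{j\alpha}|\chi_j(z)|\le C|z|^{-d-\alpha}\le Ck(x,z)J(z)$ and $f(x)-f(x+z)\ge0$,
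\[
2^{j\alpha}f(x)=2^{j\alpha}\int\big(f(x)-f(x+z)\big)\chi_j(z)\,dz\le -C\,\cL f(x).\qedhere
\]
\end{proof}

Applying this to each dyadic block of $f$ gives the next estimate. Its proof is in the Appendix.

\begin{lemma}\label{schauder}
For $\cL\in\mathscr L$ and real $f\in\cC^{\alpha+\beta}$ of mean zero, $C^{-1}\|f\|_{\alpha+\beta}\le\|\cL f\|_\beta\le C\|f\|_{\alpha+\beta}$.
\end{lemma}

We now obtain the invariant measure and the solution of the cell problem in one step.

\begin{proposition}\label{poisson}
For each $\cL\in\mathscr L$ there is exactly one probability measure $\mu_\cL$ on $\T^d$ with $\mu_\cL(\cL f)=0$ for all smooth $f$. This identity holds for all $f\in\cC^{\alpha+\beta}$. For each $g\in\cC^\beta$, the equation
\begin{equation}\label{cell}
\cL w+g=\mu_\cL(g)
\end{equation}
has a unique solution $w\in\cC^{\alpha+\beta}$ of mean zero, and $\|w\|_{\alpha+\beta}\le C\|g\|_\beta$.
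\end{proposition}

\begin{proof}
It suffices to treat real functions. Consider the bounded linear map
\[
T_\cL:\Big\{w\in\cC^{\alpha+\beta}:\int_{\T^d}w\,dx=0\Big\}\times\R\to\cC^\beta,\qquad T_\cL(w,m)=m-\cL w .
\]
If $T_\cL(w,m)=g$, evaluation at a minimum point and at a maximum point of $w$ gives
\begin{equation}\label{minmax}
\min g\le m\le\max g.
\end{equation}
Lemma \ref{schauder} then yields
\begin{equation}\label{apriori}
|m|+\|w\|_{\alpha+\beta}\le C\|T_\cL(w,m)\|_\beta .
\end{equation}

Let $\cL_0\in\mathscr L$ have the frozen coefficients $k(0,z)$ and $a(0)$. It is a Fourier multiplier and $T_{\cL_0}$ is injective. By counting dimensions, every trigonometric polynomial is therefore in the range of $T_{\cL_0}$. Given $g\in\cC^\beta$, solve $T_{\cL_0}(w_n,m_n)=\chi_n*g$. By \eqref{apriori} the solutions are bounded in $\cC^{\alpha+\beta}\times\R$, so a subsequence converges in $\cC^s\times\R$ to an element of $\cC^{\alpha+\beta}\times\R$. By \eqref{taylor} this limit is a preimage of $g$. Thus $T_{\cL_0}$ is onto.

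The method of continuity \cite[Theorem 5.2]{GT01} states that if bounded operators between Banach spaces are uniformly bounded below along a segment, and one endpoint is onto, then so is the other. As $\mathscr L$ is convex, \eqref{apriori} shows that $T_\cL$ is bijective.

By \eqref{minmax} and the Riesz theorem, the linear functional $g\mapsto m$ is integration against a probability measure $\mu_\cL$. This gives \eqref{cell}, and the choice $g=-\cL f$ gives $\mu_\cL(\cL f)=0$. Finally, let a probability measure $\pi$ satisfy $\pi(\cL f)=0$ for smooth $f$. By mollification and \eqref{taylor} the same holds for $f\in\cC^{\alpha+\beta}$. Integrating \eqref{cell} then gives $\pi(g)=\mu_\cL(g)$ for all $g\in\cC^\beta$.
\end{proof}

Write $\mu_\e$ and $\mu$ for the measures belonging to $\tilde\A^\e$ and $\tilde\A$. An invariant law of the process generated by $\tilde\A$ annihilates $\tilde\A f$ for smooth $f$. Hence $\mu$ is the invariant measure that appears in \cite{HDS}.

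\begin{corollary}\label{measures}
As $\e\to0$, we have $\mu_\e(g)-\mu(g)\to0$ uniformly over $\|g\|_\beta\le1$.
\end{corollary}

\begin{proof}
Solve $\tilde\A w+g=\mu(g)$. Since $\mu_\e(\tilde\A^\e w)=0$,
\[
|\mu_\e(g)-\mu(g)|=\big|\mu_\e\big((\tilde\A^\e-\tilde\A)w\big)\big|\le C\int D_\e\,\omega J\,dz+C\e^{\alpha-1}\|c_\e\|_\infty .
\]
The right side tends to zero by \eqref{ez} and the bound $D_\e\le\kappa_2$; recall that $c_\e=0$ unless $\alpha>1$.
\end{proof}

\section{Homogenization result}\label{result}

We begin with locally periodic functions. Call a bounded function $\phi$ on $(\Ro)\times\T^d$ \emph{admissible} if, for each compact cube $Q\subset\Ro$ and each $\eta>0$, there are finite sums $\phi_\pm$ of products $f(z)g(u)$ of bounded Borel functions with
\[
\phi_-\le\phi\le\phi_+\ \text{ on }Q\times\T^d,\qquad \int_Q\int_{\T^d}(\phi_+-\phi_-)\,du\,dz<\eta .
\]
Finite sums of products are admissible. So is every bounded Borel $\phi$ that is continuous in one of its two variables: divide the range of that variable into small cubes, take the infimum and supremum over each, and use bounded convergence. Conditions of this kind are standard in two-scale convergence \cite{All92,Val97}.

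\begin{lemma}\label{twoscale}
If $\phi$ is admissible and $f\in L^1(\R^d)$, then $\int f(z)\phi(z,z/\e)\,dz\to\int f(z)\int_{\T^d}\phi(z,u)\,du\,dz$.
\end{lemma}

\begin{proof}
By linearity and density we may take $f=\ind_Q$. For bounded periodic $g$, the functions $g(\cdot/\e)$ converge weakly-$*$ in $L^\infty$ to the mean of $g$ \cite[Theorem 2.6]{CD99}. So the claim holds for $\phi_\pm$, and we let $\eta\to0$.
\end{proof}

Next comes the main estimate. For $\xi\in\R^d$ put $p_\xi(z)=e^{i\xi\cdot z}-1-i\xi\cdot z\,\ind_{[1,2)}(\alpha)\ind_B(z)$, and
\begin{equation}\label{symbol}
q_\e(y)=\int p_\xi(z)\kappa(y,z,z/\e)J(z)\,dz+i\xi\cdot\big(\e^{1-\alpha}b(y)+c(y)\big),\qquad \psi_\e(\xi)=\mu_\e(q_\e).
\end{equation}
Thus $\A^\e e^{i\xi\cdot x}=q_\e(x/\e)e^{i\xi\cdot x}$ and $\operatorname{Re}\psi_\e\le0$. Let $\sigma=(\alpha\wedge1)-\alpha/2$, which is positive.

\begin{proposition}\label{wave}
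For each $\xi$ there is a constant $C$ such that, for all $\e$, all $t\ge0$ and all bounded stopping times $\tau$,
\begin{equation}\label{key}
\Big|\E\big[e^{i\xi\cdot(X^\e_{\tau+t}-X^\e_\tau)}\,\big|\,\F_\tau\big]-e^{t\psi_\e(\xi)}\Big|\le C(1+t)\,\e^\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi=\psi_\e(\xi)$. By \eqref{bounds}, $\|q_\e\|_\beta\le C\e^{(\alpha\wedge1)-\alpha}=C\e^{\sigma-\alpha/2}$. Proposition \ref{poisson} gives $w$ with
\[
\e^{-\alpha}\tilde\A^\e w+q_\e=\psi,\qquad \|w\|_{\alpha+\beta}\le C\e^{\sigma+\alpha/2}.
\]
Set $F(x)=e^{i\xi\cdot x}(1+w(x/\e))$. With $y=x/\e$, the product rule for $\A^\e$ and \eqref{scaling} give
\[
e^{-i\xi\cdot x}\A^\e F(x)=q_\e(y)\big(1+w(y)\big)+\e^{-\alpha}\tilde\A^\e w(y)+\Gamma(y)=\psi+q_\e(y)w(y)+\Gamma(y),
\]
where
\[
\Gamma(y)=\int(e^{i\xi\cdot z}-1)\big(w(y+z/\e)-w(y)\big)\kappa(y,z,z/\e)J(z)\,dz .
\]
We have $|w(y+z/\e)-w(y)|\le\|w\|_{\alpha/2}|z/\e|^{\alpha/2}\le C\e^\sigma|z|^{\alpha/2}$, and $\int(1\wedge|z|)|z|^{-d-\alpha/2}dz<\infty$. Hence $|\Gamma|\le C\e^\sigma$. Also $|(q_\e-\psi)w|\le C\e^{2\sigma}$. Therefore $R:=\A^\e F-\psi F$ satisfies $\|R\|_\infty\le C\e^\sigma$.

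Integration by parts shows that $e^{-t\psi}F(X^\e_t)-\int_0^te^{-r\psi}R(X^\e_r)\,dr$ is a martingale. By optional stopping,
\[
\E\big[F(X^\e_{\tau+t})\,\big|\,\F_\tau\big]-e^{t\psi}F(X^\e_\tau)=\E\Big[\int_0^te^{(t-r)\psi}R(X^\e_{\tau+r})\,dr\,\Big|\,\F_\tau\Big].
\]
As $\operatorname{Re}\psi\le0$, the right side has modulus at most $Ct\e^\sigma$. Replacing $F(x)$ by $e^{i\xi\cdot x}$ on the left costs at most $2\|w\|_\infty\le C\e^\sigma$. Division by $e^{i\xi\cdot X^\e_\tau}$ gives \eqref{key}.
\end{proof}

Below, $\Rightarrow$ denotes weak convergence in the Skorokhod space $\D(\R_+;\R^d)$ as $\e\to0$.

\begin{corollary}\label{criterion}
Let $v_\e\in\R^d$, and let $Y$ be a L\'evy process with $\E e^{i\xi\cdot Y_t}=e^{t\psi(\xi)}$. Then $(X^\e_t-tv_\e)_{t\ge0}\Rightarrow Y$ if and only if $\psi_\e(\xi)-i\xi\cdot v_\e\to\psi(\xi)$ for every $\xi$.
\end{corollary}

\begin{proof}
The process $Y^\e_t=X^\e_t-tv_\e$ satisfies \eqref{key} with exponent $\lambda_\e(\xi)=\psi_\e(\xi)-i\xi\cdot v_\e$. Suppose $\lambda_\e\to\psi$ pointwise. Successive conditioning at deterministic times shows that the finite-dimensional distributions of $Y^\e$ converge to those of $Y$. Now let $\e_n\to0$ and $t_n\to0^+$, and let $\tau_n$ be uniformly bounded stopping times for $Y^{\e_n}$. By \eqref{key}, the characteristic function of $Y^{\e_n}_{\tau_n+t_n}-Y^{\e_n}_{\tau_n}$ tends to $1$ pointwise, so this increment tends to $0$ in probability. Aldous's criterion \cite{Ald78}, \cite[Theorems 16.10 and 16.11]{Kal02} states that these two properties imply $Y^\e\Rightarrow Y$.

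Conversely, if $Y^\e\Rightarrow Y$, then \eqref{key} gives $e^{t\lambda_\e}\to e^{t\psi}$ for every $t$, since $Y$ has no fixed jump times. Integrating against $e^{-t}dt$ yields $(1-\lambda_\e)^{-1}\to(1-\psi)^{-1}$.
\end{proof}

It remains to compute the limit of $\psi_\e$. The last hypothesis of \cite{HDS} enters here.

\begin{assumption}\label{A4}
The singular drift is centered: $\mu(b)=0$.
\end{assumption}

By Proposition \ref{poisson} there is a unique vector field $\hat b\in\cC^{\alpha+\beta}$ with
\begin{equation}\label{bhat}
\tilde\A\hat b+b=0,\qquad\mu(\hat b)=0 .
\end{equation}
It vanishes when $b=0$, and in particular when $\alpha\le1$. Thus $\nabla\hat b\in\cC^\beta$ in all cases. We write $v\cdot\nabla\hat b$ for the derivative of $\hat b$ in the direction $v$, and set
\[
\langle\kappa_0\rangle(x,z)=\int_{\T^d}\kappa_0(x,z,u)\,du,\qquad
H_\xi(x,z)=p_\xi(z)+i\xi\cdot\big(z\cdot\nabla\hat b(x)\big)\ind_{B^c}(z).
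\]
Note that $\int\|H_\xi(\cdot,z)\|_\beta J(z)\,dz<\infty$. The two limits mentioned in the Introduction concern the quantities
\begin{align*}
E_\e(\xi)&=\int_{\T^d}\int H_\xi(x,z)\big[\kappa_0(x,z,z/\e)-\langle\kappa_0\rangle(x,z)\big]J(z)\,dz\,\mu(dx),\\
\rho_\e&=\e^{1-\alpha}\int_{\T^d}\int\delta_z\hat b(x)\big[\kappa(x,\e z,z)-\tilde\kappa(x,z)\big]J(z)\,dz\,\mu_\e(dx).
\end{align*}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold. Let $\bar X$ be the L\'evy process whose triplet $(\bar b,0,\bar\nu)$, for the truncation $z\ind_B(z)$, is given by
\[
\bar b=\ind_{(0,1)}(\alpha)\int_Bz\,\bar\kappa(z)J(z)\,dz+\ind_{(1,2)}(\alpha)\,\bar c,\qquad \bar\nu(dz)=\bar\kappa(z)J(z)\,dz,
\]
where $\bar\kappa(z)=\int_{\T^d}\langle\kappa_0\rangle(x,z)\,\mu(dx)$ and
\[
\bar c=\mu\big(c+c\cdot\nabla\hat b\big)+\int_{B^c}\int_{\T^d}z\cdot\nabla\hat b(x)\,\langle\kappa_0\rangle(x,z)\,\mu(dx)\,J(z)\,dz .
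\]

(i). Suppose that $\kappa_0(x,\cdot,\cdot)$ is admissible for every $x$. If $\alpha>1$ and $b\ne0$, suppose also that \eqref{ez1} holds in the integrated form used in \cite{HDS}:
\begin{equation}\label{ez2}
\int\e^{1-\alpha}D_\e(z)\,(|z|^\gamma\wedge|z|)\,J(z)\,dz\to0,\qquad\gamma=(\alpha+\beta)\wedge2 .
\end{equation}
Then $X^\e\Rightarrow\bar X$.

(ii). Without these two conditions, $X^\e\Rightarrow\bar X$ holds if and only if $E_\e(\xi)+i\xi\cdot\rho_\e\to0$ for every $\xi$.

(iii). Under the admissibility condition alone, $(X^\e_t-t\rho_\e)_{t\ge0}\Rightarrow\bar X$.
\end{theorem}

\begin{proof}
The exponent of $\bar X$ is
\[
\bar\psi(\xi)=i\xi\cdot\bar c+\int p_\xi\,\bar\kappa J\,dz=\mu\Big(i\xi\cdot(c+c\cdot\nabla\hat b)+\int H_\xi(\cdot,z)\langle\kappa_0\rangle(\cdot,z)J(z)\,dz\Big).
\]
From \eqref{bhat} and $\mu_\e(\tilde\A^\e\hat b)=0$ we obtain
\[
\e^{1-\alpha}\mu_\e(b)=\e^{1-\alpha}\mu_\e\big((\tilde\A^\e-\tilde\A)\hat b\big)=\rho_\e+\mu_\e(c_\e\cdot\nabla\hat b).
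\]
Inserting this in \eqref{symbol} gives $\psi_\e(\xi)=i\xi\cdot\rho_\e+\mu_\e(g_\e)$, where
\[
g_\e=i\xi\cdot(c+c\cdot\nabla\hat b)+\int H_\xi(\cdot,z)\kappa(\cdot,z,z/\e)J(z)\,dz .
\]
The functions $g_\e$ are bounded in $\cC^\beta$, so $\mu_\e(g_\e)=\mu(g_\e)+o(1)$ by Corollary \ref{measures}. By \eqref{k0} and dominated convergence, replacing $\kappa$ by $\kappa_0$ changes $\mu(g_\e)$ by $o(1)$. Hence
\begin{equation}\label{expansion}
\psi_\e(\xi)=\bar\psi(\xi)+E_\e(\xi)+i\xi\cdot\rho_\e+o(1),
\end{equation}
and Corollary \ref{criterion} with $v_\e=0$ proves (ii).

Under admissibility, Lemma \ref{twoscale} for each $x$ and bounded convergence in $x$ give $E_\e(\xi)\to0$. Now \eqref{expansion} and Corollary \ref{criterion} with $v_\e=\rho_\e$ prove (iii). Finally, $\rho_\e=0$ if $b=0$. Otherwise $|\delta_z\hat b|\le C(|z|^\gamma\wedge|z|)$, so \eqref{ez2} gives $\rho_\e\to0$. Thus (i) follows from (ii).
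\end{proof}

\begin{remark}
Proposition \ref{wave} uses neither the limits \eqref{k0}--\eqref{ez1} nor the centering of $b$. The singular drift needs no separate argument because, for $\alpha>1$, its size is $\e^{1-\alpha}$ while that of the corrector is $\e$, and the product tends to zero.
\end{remark}

\section{Examples and comparisons}\label{examples}

We first check the conditions for kernels of the types treated in \cite[Section 4]{HDS}. We then show that neither condition in Theorem \ref{main}(i) can be deleted.

\begin{example}[Standard kernels]
Let Assumptions \ref{A1}--\ref{A4} hold. Admissibility is automatic if $\kappa_0$ does not depend on $z$, or does not depend on $u$. If $\kappa(x,z,u)$ is independent of $z$, or homogeneous of degree zero in $z$, then $D_\e=0$ and \eqref{ez2} holds.

For SDEs with symmetric noise and $\alpha>1$, both $J$ and $\kappa=\kappa_0=\kappa(x,z)$ are even in $z$. Suppose that $D_\e(z)\le C|\e z|^\theta$ for some $\theta\in(\alpha-1,1]$. By symmetry the gradient term in $\rho_\e$ integrates to zero over $B^c$, so
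\[
|\rho_\e|\le C\e^{1-\alpha+\theta}\int|z|^\theta(|z|^\gamma\wedge1)J(z)\,dz\to0 .
\]
Theorem \ref{main}(ii) then gives $X^\e\Rightarrow\bar X$, whether or not \eqref{ez2} holds.
\end{example}

\begin{example}[Measurability is not enough]\label{ex-null}
Let $d=2$, $b=c=0$ and $J(z)=|z|^{-2-\alpha}$. The set $N=\{(z,u):z\ne0,\ u\in\R z+\Z^2\}$ is Borel and periodic in $u$. Take $\kappa^*=\kappa_0=1+\ind_N(z,u)$. Then $\kappa(x,z,z/\e)=\kappa(x,\e z,z)=2$, so Assumptions \ref{A1}--\ref{A4} hold with $\tilde\kappa=2$. Every $X^\e$ is the symmetric L\'evy process with L\'evy measure $2J(z)\,dz$. But for each $z$ the section of $N$ is a countable union of lines, so $\bar\kappa=1$. Thus $X^\e$ does not converge to $\bar X$. The function $\ind_N$ also shows that \cite[Lemma 3.1]{HDS} needs an additional hypothesis.
\end{example}

\begin{example}[The pointwise limit \eqref{ez1} is not enough]\label{ex-drift}
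Let $d=1$, $\alpha\in(1,2)$, $J(z)=|z|^{-1-\alpha}$ and $c=0$. Put $h(x)=\frac1{4\pi}\sin2\pi x$, so that $|h'|\le\frac12$, and take
\[
\kappa^*=\kappa_0=1+h'(x)\ind_{[1,\infty)}(z),\qquad b(x)=-\frac{1}{1+h'(x)}\int\delta_zh(x)J(z)\,dz .
\]
Then $\tilde\kappa=1$ and $D_\e=\frac12\ind_{[1/\e,\infty)}$, so \eqref{ez1} holds. The function $b$ is smooth and $\tilde\A h=-b$. Hence $\mu(b)=0$ and $\hat b=h-\mu(h)$. Assumptions \ref{A1}--\ref{A4} are satisfied, and $\kappa_0$ is admissible.

With $f=(h')^2$, the formula in the theorem gives $\bar c=\mu(f)/(\alpha-1)$. This number is positive. Otherwise $\mu$ would be carried by the zeros of $f$, where $\tilde\A f>0$, contradicting $\mu(\tilde\A f)=0$. On the other hand, by Corollary \ref{measures},
\[
\rho_\e=\e^{1-\alpha}\int_{\T}h'(x)\int_{1/\e}^\infty\frac{h(x+z)-h(x)-zh'(x)}{z^{1+\alpha}}\,dz\,\mu_\e(dx)=-\frac{\mu_\e(f)}{\alpha-1}+O(\e)\to-\bar c .
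\]
By Theorem \ref{main}(iii), the limit of $X^\e$ is $(\bar X_t-t\bar c)_{t\ge0}$, which differs from $\bar X$.
\end{example}

\begin{appendices}

\section{H\"older estimates for the generators}

For $j\ge1$ put $h_j=\chi_j-\chi_{j-1}$. We use the dyadic description of H\"older spaces \cite[Chapter VI, \S5.3]{Ste93}. For non-integer $r>0$, a continuous periodic function $f$ belongs to $\cC^r$ if and only if
\begin{equation}\label{LP}
\|f\|_\infty+\sup_{j\ge1}2^{jr}\|h_j*f\|_\infty
\end{equation}
is finite, and \eqref{LP} is then a norm equivalent to $\|f\|_r$.

\begin{proof}[Proof of Lemma \ref{schauder}]
Let $f_j=h_j*f$. The supports of the Fourier transforms show that $\chi_{j-2}*f_j=0$ and $\chi_{j+1}*f_j=f_j$. We claim that
\begin{equation}\label{block}
C^{-1}2^{j\alpha}\|f_j\|_\infty\le\|\cL f_j\|_\infty\le C2^{j\alpha}\|f_j\|_\infty .
\end{equation}
The first inequality is Lemma \ref{max}. For the second, $f_j=\chi_{j+1}*f_j$ implies that $v=f_j(2^{-j}\cdot)$ and its first two derivatives are bounded by $C\|f_j\|_\infty$. Hence $|\delta_zv|\le C\|f_j\|_\infty\,\omega(z)$. A change of variables, with \eqref{cancel} if $\alpha=1$, gives
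\[
\cL f_j(x)=2^{j\alpha}\int\delta_zv(2^jx)\,k(x,2^{-j}z)J(z)\,dz+2^ja(x)\cdot\nabla v(2^jx).
\]
Since $a=0$ unless $\alpha>1$, this proves \eqref{block}.

Next, by Fubini's theorem, $(h_j*\cL f)(x)-\cL f_j(x)$ equals
\[
\int_{\R^d}h_j(y)\Big\{\int\delta_zf(x-y)\big[k(x-y,z)-k(x,z)\big]J(z)\,dz+\big[a(x-y)-a(x)\big]\cdot\nabla f(x-y)\Big\}dy .
\]
By \eqref{bounds} and \eqref{taylor}, the expression in braces has modulus at most $C|y|^\beta\|f\|_s$. Therefore
\begin{equation}\label{comm}
\|h_j*\cL f-\cL f_j\|_\infty\le C2^{-j\beta}\|f\|_s .
\end{equation}
The function $\cL f$ is continuous by dominated convergence. Multiply \eqref{block} and \eqref{comm} by $2^{j\beta}$ and take suprema over $j$. With \eqref{LP} and \eqref{taylor} we obtain
\[
\|\cL f\|_\beta\le C\|f\|_{\alpha+\beta},\qquad \|f\|_{\alpha+\beta}\le C\big(\|\cL f\|_\beta+\|f\|_s\big).
\]
As $s<\alpha+\beta$, \eqref{LP} gives $\|f\|_s\le\eta\|f\|_{\alpha+\beta}+C_\eta\|f\|_\infty$ for every $\eta>0$. Since $f$ has mean zero, Lemma \ref{max} with $j=0$ gives $\|f\|_\infty\le C\|\cL f\|_\infty$. Choosing $\eta$ small completes the proof.
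\end{proof}

\end{appendices}

\end{document}
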